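\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bst}{\beta^\star}
\newcommand{\astar}{a^\star}
\newcommand{\xst}{x^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\GS}{\textup{\textsc{Greedy+Singleton}}}

\title{The exact ratio of greedy for knapsack-constrained monotone submodular
maximization, for every bound on item values and costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider cost-benefit greedy for maximizing a monotone submodular function under a knapsack
constraint, on instances where no item is worth more than a fraction $\nu$ of the optimum or
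costs more than a fraction $\delta$ of the budget. We determine its worst-case ratio exactly
for all $\nu,\delta\in(0,1]$. The recent computer-assisted theorem of Baliga, Xie and Byju,
that \GS{} has ratio $\bst\approx0.42944$, is the single point $(\nu,\delta)=(\bst,1)$ of this
surface. Our proof needs no computer. It integrates the greedy inequalities over density
levels, which turns the problem into a maximization over a polygon in the plane. We deduce the
exact ratio of \GS{} for every cost bound $\delta$. We also show that this ratio is never
attained, and that instances approaching $\bst$ must have two optimal items of cost about
$0.4583$ and value about $\bst$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{The question.} Let $f$ be a monotone submodular function on items with costs, and
let $B$ be a budget. Cost-benefit greedy keeps adding, among the items that fit, one with the
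best ratio of marginal gain to cost. It can fail badly when one item is both very valuable and
very expensive, so it is usually combined with the best single item. Baliga, Xie and
Byju~\cite{BXB} proved that this combination, \GS, has approximation ratio exactly
\[
 \bst=\frac1{1+2e^{\xst-3/2}}\approx0.42944,\qquad\text{where }\xst\in(1,\tfrac32)
 \text{ solves }2x+e^{1/2-x}=2+\tfrac2e .
\]
Their bad instances have two optimal items of cost $\astar B$, where
$\astar=1/(2\xst)\approx0.45830$.

Their theorem says that if no item is worth more than $\bst f(\OPT)$, then greedy collects
$\bst f(\OPT)$, and that this is sharp. What does greedy collect if no item is worth more than
$\nu f(\OPT)$, for some other $\nu$? What if, in addition, no item costs more than $\delta B$?
We answer both questions over the whole range.

\paragraph{Results.} Let $\KL(s\|p)=s\ln\frac sp+(1-s)\ln\frac{1-s}{1-p}$ be the binary
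relative entropy. Put $H(s,p)=\KL(s\|p)$ if $s>p$, and $H(s,p)=0$ otherwise. For
$\nu,\delta\in(0,1]$ let $\mu=\min\{\nu,\delta\}$ and
\begin{equation}\label{eq:E}
 E(\nu,\delta)=\max_{k=2,3,\dots}\ \max_{0<s\le\min\{1,k\delta\}}\ e^{A_k(s)-H(s,k\nu)},
 \qquad A_k(s)=\ln s-s+\frac sk .
\end{equation}
For $\frac12<\mu<1$ let $y_0=\mu/(1-\mu)$ and
\begin{equation}\label{eq:D}
 D(\nu,\delta)=\mu\max_{y_0\le y\le\delta/(1-\delta)}
 \Bigl(1+\frac{e^{1-y}}y\ln\frac y{y_0}\Bigr),
\end{equation}
with no upper limit on $y$ if $\delta=1$. Set $D(1,1)=1$. Finally, let
\[
 \Lambda(\nu,\delta)=\begin{cases}E(\nu,\delta)&\text{if }\mu\le\frac12,\\
 \max\{e^{-1/2},D(\nu,\delta)\}&\text{if }\mu>\frac12.\end{cases}
\]

\noindent\fbox{\begin{minipage}{0.965\linewidth}
\textbf{1. The exact ratio of greedy.}
\begin{theorem}[Main theorem]\label{thm:main}
Let $\nu,\delta\in(0,1]$.
\begin{enumerate}
\item[(a)] Suppose that each item of $\OPT$ is worth at most $\nu f(\OPT)$ and costs at most
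$\delta B$. Then, however ties are broken, the greedy set is worth at least
$(1-\Lambda(\nu,\delta))f(\OPT)$. The inequality is strict if $\mu\le\frac12$.
\item[(b)] For each $\eps>0$ there is a weighted coverage instance in which all items obey
both bounds and, however ties are broken, the greedy set is worth at most
$(1-\Lambda(\nu,\delta)+\eps)f(\OPT)$.
\end{enumerate}
\end{theorem}

\textbf{2. \GS{} for every cost bound.} Let $\delta_0\approx0.4361$ solve
$1-\delta=2\delta e^{-\delta}$.
\begin{theorem}\label{thm:gs}
On instances whose items cost at most $\delta B$, the ratio of \GS{} is exactly
\[
 \beta(\delta)=\begin{cases}
 1-\max\{k\delta e^{-(k-1)\delta},\,e^{-k/(k+1)}\},\quad k=\lfloor1/\delta\rfloor,
   &\delta\le\delta_0,\\
 \text{the root $\beta$ of }\ 1-\beta=2\delta e^{-\delta-H(2\delta,2\beta)},
   &\delta_0\le\delta\le\astar,\\
 \bst,&\delta\ge\astar.
 \end{cases}
\]
No instance attains this ratio.
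\end{theorem}

\textbf{3. Stability.}
\begin{theorem}\label{thm:stab}
Take a sequence of instances with $B=f(\OPT)=1$ on which the output value of \GS{} tends to
$\bst$. Then the two costliest items of $\OPT$ have costs tending to $\astar$ and values
tending to $\bst$.
\end{theorem}
\end{minipage}}
\medskip

\paragraph{The key idea.} For each density level $x$, greedy must collect a certain amount of
value before its density drops to $x$. We average these statements over $x\ge\lambda$ with
weight $\lambda/x^2$. The result is one inequality, in which the values of the optimal items
appear only through a relative entropy (Lemma~\ref{lem:int}). The rest of the run is summarised
by one point of a polygon, whose $j$-th generating point records the total cost of the $j$
costliest optimal items and the cost of the $j$-th. On an edge of this polygon, either giving
those items equal costs only hurts greedy, or the edge is too steep to be a worst case.

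\paragraph{What is new.} The main theorem of~\cite{BXB} is the case $\delta=1$ of
Theorem~\ref{thm:gs}, without its last sentence. The constant $\bst$ is theirs, and the shape
of its bad instances goes back to Kulik, Schwartz and Shachnai~\cite{KSS}. New here are the
exact answer for all $(\nu,\delta)$, the second extremal family behind~\eqref{eq:D}, and the
method of proof. For small items,~\cite{BXB} records the standard bound $1-e^{-(1-\delta)}$.
For $\delta\le\delta_0$, Theorem~\ref{thm:gs} shows that this bound is sharp only when
$1/\delta$ is an integer. Attainment and the shape of near-worst instances are two points that
\cite{BXB} explicitly leaves unsettled.

\paragraph{Which parts are computer-assisted.} None. The lower bound in~\cite{BXB} uses a
branch-and-bound with $36{,}145$ certified boxes, together with interval arithmetic. We do not
use that result. Our only numerical inputs are values of elementary functions at a few explicit
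points, and they are displayed where they occur.

\paragraph{Organisation.} Section~\ref{sec:prelim} sets up the problem.
Sections~\ref{sec:fam} and~\ref{sec:ub} describe the bad instances and prove
Theorem~\ref{thm:main}(b). Sections~\ref{sec:facts} and~\ref{sec:lb} prove part~(a).
Section~\ref{sec:gs} derives Theorems~\ref{thm:gs} and~\ref{thm:stab}, and
Section~\ref{sec:disc} discusses earlier work and limitations.

\section{Setting and notation}\label{sec:prelim}

An instance consists of a finite set of items with costs $0<c(v)\le B$ and a monotone
submodular function $f\ge0$ on its subsets. We write $f(v\mid S)=f(S\cup\{v\})-f(S)$, and call
$f(v\mid S)/c(v)$ the \emph{density} of $v$ at $S$. The \emph{value} of an item $v$ is
$f(\{v\})$. We fix a set $\OPT$ that maximizes $f$ subject to $c(\OPT)\le B$, and assume
$f(\OPT)>0$.

\emph{Greedy} starts from $S=\emptyset$. While some item $v\notin S$ \emph{fits}, meaning
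$c(S)+c(v)\le B$, it adds a fitting item of largest density. Thus it skips items that do not
fit and carries on. \GS{} outputs the greedy set or the most valuable item, whichever is
better. These are the conventions of~\cite{BXB,FNS,KSS}.

If $f(\emptyset)=f(\OPT)$ there is nothing to prove. Otherwise, subtracting $f(\emptyset)$
from $f$ preserves the run and the hypotheses of Theorem~\ref{thm:main}(a), and does not
increase any ratio. So we take $f(\emptyset)=0$ and scale to $B=f(\OPT)=1$. The \emph{loss} $L$
is $1$ minus the value of the greedy set.

We use the joint convexity of $\KL$ and two standard inequalities~\cite{CT}:
\begin{equation}\label{eq:KL}
 \KL(s\|p)\ge2(s-p)^2,\qquad \KL(s\|p)\ge s\ln(1+\tau)-\ln(1+p\tau)\quad(\tau\ge0).
\end{equation}
The first is Pinsker's inequality, and the second follows from the concavity of $\ln$. We also
write $\omega(z)=z-\ln(1+z)$. For $z\ge0$ this function is increasing and convex, and
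$\omega(z)\le z^2/(2+z)$.

\section{The extremal families, intuitively}\label{sec:fam}

Both families use the mechanism of~\cite{KSS,BXB}. Tiny \emph{filler} items each cover a sliver
of the optimal items, at a density just high enough to be preferred. Greedy spends its budget
on fillers until some optimal items no longer fit, and it loses the uncovered parts of those
items.

\paragraph{Equal items.} The optimum has $k$ equal large items of total cost $s$, and the rest
of it is dust. Fillers bring everything down to a common density $\lambda$. They then cover the
remaining dust at that density, which uses up budget while sparing the large items. The loss is
$s\lambda$. The bound $\nu$ limits the large items to total value $k\nu$, and the price of
making them costlier than this is the term $H(s,k\nu)$ in~\eqref{eq:E}. The instances
of~\cite{KSS,BXB} have $k=2$.

\paragraph{One dominant item.} The optimum has two items, whose costs are in ratio $y$. The
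larger one has value $\mu$ and is never touched. Fillers cover part of the smaller one until
the larger no longer fits, and then continue at a lower density until the smaller does not fit
either. This gives~\eqref{eq:D}.

\paragraph{Estimates for the first family.} The function $A_k$ increases on $(0,1]$, and
$A_k(1)=\frac1k-1$. For $k\ge1/\mu$ the choice $s=1$ is allowed in~\eqref{eq:E} and has $H=0$.
Hence only $k\le\max\{2,\lceil1/\mu\rceil\}$ matters, and $E=e^{-1/2}$ when $\mu\ge\frac12$.
For each $k$ the exponent in~\eqref{eq:E} is strictly concave in $s$. The next two lemmas will
let us discard configurations that are far from extremal.

\begin{lemma}\label{lem:base}
Let $\mu\le\frac12$ and $E=E(\nu,\delta)$.
\begin{enumerate}
\item[(i)] $1+\ln E\ge\frac89\mu$, and in particular $E>\mu$. If $\mu\le\frac13$, then
$1+\ln E\ge\frac{11}{12}\mu$.
\item[(ii)] If $\delta\ge\frac12$ and $\frac13\le\nu\le\frac12$, then $E\ge\frac13+0.531\nu$.
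\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $k=\lfloor1/\mu\rfloor$ and $q=1-k\mu\ge0$. The choices $(k+1,1)$ and $(k,k\mu)$
in~\eqref{eq:E} both have $H=0$. Since $\omega(-q)\le q^2/(2(1-q))$, they give
\[
 1+\ln E\ge\max\Bigl\{\frac1{k+1},\ \mu-\frac{q^2}{2(1-q)}\Bigr\}.
\]
Take $M=8$, or $M=11$ if $\mu\le\frac13$. As $k\ge2$, respectively $k\ge3$, we have
$(M-k)^2\le2(M+1)k$ whenever $k<M$. If $\frac1{k+1}\ge\frac M{M+1}\mu$, we are done. Otherwise
$\mu>\frac{M+1}{M(k+1)}$. Then $q<\frac{M-k}{M(k+1)}$, so $k<M$, and
\[
 \frac{q^2}{2(1-q)}<\frac{(M-k)^2}{2M(M+1)k(k+1)}\le\frac1{M(k+1)}<\frac\mu{M+1}.
\]
So $1+\ln E\ge\frac M{M+1}\mu$ in both cases. Finally, $E\ge(1+\frac89\mu)/e>\mu$.

(ii) The function $A_2(s)-\KL(s\|2\nu)$ is jointly concave in $(s,\nu)$. It equals
$-0.6668\ldots$ at $(\frac45,\frac13)$ and $-\frac12$ at $(1,\frac12)$. On the segment between
these points it is therefore at least $\nu-1.001$. Using $e^x\ge c(1+x-\ln c)$ with $c=0.531$
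and $\ln c=-0.6329\ldots$, we get $E\ge e^{\nu-1.001}\ge0.531\nu+0.335$.
\end{proof}

\begin{lemma}[Slack]\label{lem:slack}
Let $\mu\le\frac12$, let $i\ge1$ be an integer, and let $0<s\le\min\{1,i\delta\}$ and $a=s/i$.
Suppose that $Y$ is at most one of
\[
 T_1=0.635\,a,\qquad T_2=\frac89a-\frac8{81i^2},\qquad
 T_3=0.788\,a-0.041\quad(\text{only if }i=1).
\]
Then $Y-H(s,i\nu)\le\frac89\mu\le1+\ln E(\nu,\delta)$.
\end{lemma}
\begin{proof}
Let $x=\min\{\nu,a\}$. Then $x\le\mu$ and $H(s,i\nu)=\KL(s\|ix)$. So it suffices to show that
$R=\frac89x+\KL(s\|ix)$ is at least each threshold. By~\eqref{eq:KL} with $\tau=\frac8{9i}$,
\[
 R\ge ai\ln\bigl(1+\tfrac8{9i}\bigr)\ge a\ln\tfrac{17}9\ge T_1 .
\]
By Pinsker's inequality, $R\ge\frac89x+2i^2(a-x)^2\ge T_2$. For $i=1$, take $\tau=1.2$
in~\eqref{eq:KL}. We have $\ln2.2=0.7884\ldots$, and the maximum of $\ln(1+1.2x)-\frac89x$ is
$\ln1.35-\frac7{27}=0.0408\ldots$. So $R\ge T_3$.
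\end{proof}

\section{The upper bound: from schedules to instances}\label{sec:ub}

We describe a bad run in continuous time and discretise it once for both families. A
\emph{schedule} consists of
\begin{itemize}
\item finitely many \emph{main items}, with costs $c_i>0$ and values $v_i>0$ such that
$\sum c_i=\sum v_i=1$;
\item a time $T\in(0,1)$ and a non-increasing right-continuous function $d$ on $[0,T)$, which
has finitely many jumps and is bounded away from $0$;
\item continuous non-increasing \emph{residuals} $r_i\colon[0,T]\to[0,\infty)$ with
$r_i(0)=v_i$, such that
\[
 \sum_ir_i(t)=1-\int_0^td,\qquad\text{and}\qquad r_i(t)\le c_id(t)
 \ \text{ for }t<\min\{T,1-c_i\}.
\]
\end{itemize}
The loss of the schedule is $L_0=\sum_{i:\,c_i\ge1-T}r_i(T)$.

\begin{lemma}[Realisation]\label{lem:real}
If a schedule has $v_i\le\nu$ and $c_i\le\delta$ for all $i$, then
Theorem~\ref{thm:main}(b) holds with $L_0$ in place of $\Lambda(\nu,\delta)$.
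\end{lemma}
\begin{proof}
Let $\eta>0$ be small. Choose $0=t_0<\dots<t_m=T$, with steps at most $\eta$, so that the mean
of $d$ on each $[t_{j-1},t_j)$ is at least $(1-\eta)d(t_{j-1})$. Choose also
$2\eta>\eta_1>\dots>\eta_m>\eta$.

The main items cover disjoint sets of atoms, of weights $v_i$. For $1\le j\le m$, the filler
$F_j$ costs $(1-\eta_j)(t_j-t_{j-1})$. In each main item $i$ it covers an atom of weight
$r_i(t_{j-1})-r_i(t_j)$ that no other filler covers. The densities of $F_1,\dots,F_m$ strictly
decrease, and that of $F_j$ exceeds $d(t_{j-1})$. One more filler $F_0$ costs $2\eta$ and covers
a private atom of weight $2\eta C$. Here $C$ is a constant larger than $2d(0)$ and than every
$v_i/c_i$. For small $\eta$, all fillers obey the two bounds and together they fit in the
budget. The main items show that $f(\OPT)\ge1$.

Greedy first takes $F_0$. After $F_0,\dots,F_{j-1}$ it has spent at least
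$2\eta+(1-2\eta)t_{j-1}>t_{j-1}$. A main item that still fits therefore has $t_{j-1}<1-c_i$, so
its density is at most $d(t_{j-1})$. Hence $F_j$ is the unique next choice. After $F_m$, more
than $T$ has been spent, and no item with $c_i\ge1-T$ fits. The greedy set is thus worth at
most $1+2\eta C-L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Equal items.} Let $(k,s)$ attain the maximum in~\eqref{eq:E}. We claim that $s>\frac23$.
For $\mu\ge\frac12$ the maximizer is $(2,1)$. For $\mu<\frac12$, suppose $s\le\frac23$ and put
$a=s/k\le\frac13$. Then
\[
 1+A_k(s)\le a+\tfrac13+\ln\tfrac23<a-0.072,\qquad\text{while}\qquad
 \tfrac89a-\tfrac8{81k^2}\ge a-\tfrac5{81}>a-0.062 .
\]
Lemma~\ref{lem:slack}, applied to $Y=1.01+A_k(s)$, contradicts maximality.

Put $p=\min\{s,k\nu\}$ and $\lambda=\exp(-s+s/k-\KL(s\|p))$, so that $s\lambda=E$. If $p=s$,
put $K=1$. If $p<s$, put $K=\frac{s(1-p)}{p(1-s)}$. In that case the left derivative of the
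exponent at the maximizer is non-negative, which gives $s<1$ and $\ln K\le\frac1s-1+\frac1k$.
In both cases
\begin{equation}\label{eq:len}
 \ln\frac p{s\lambda}=s\Bigl(1-\frac1k\Bigr)-(1-s)\ln K\ge1-\frac1k-\frac{1-s}s\ge0 .
\end{equation}
Take $k$ large items of cost $s/k$ and value $p/k$. If $s<1$, add many equal dust items, of
total cost $1-s$ and total value $1-p$. The schedule has three phases, of which only the second
occurs if $s=1$.
\begin{enumerate}
\item Only the dust residuals fall. They equal $c_id(t)$, where
$d(t)=\frac{1-p}{1-s}e^{-t/(1-s)}$. The phase ends when $d=p/s$, after time $(1-s)\ln K$.
\item All residuals equal $c_id(t)$, and $d'=-d$. The phase ends when $d=\lambda$. Its length
is the left side of~\eqref{eq:len}.
\item For time $1-s$ we keep $d=\lambda$, and the dust residuals fall linearly to $0$.
\end{enumerate}
The total time is $T=1-s/k$, and the loss is $s\lambda=E$.

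\emph{One dominant item.} Let $\frac12<\mu<1$, let $y$ attain the maximum in~\eqref{eq:D}, and
put $z=y/y_0$. If $z>1$, non-negativity of the left derivative gives $\ln z\le1/(1+y)$. So in
any case $0\le\ln z<1$. Put $a=y/(1+y)\le\delta$, $w=1-a$ and $\lambda=\mu/a$. The first item
has cost $a$ and constant residual $\mu$. The second has cost $w$ and value $1-\mu=wz\lambda$.
Let $r$ be its residual.
\begin{enumerate}
\item On $[0,w\ln z)$, take $d(t)=z\lambda e^{-t/w}$ and $r=wd$.
\item On $[w\ln z,w)$, take $d=\lambda$, so that $r(w)=w\lambda\ln z$. If $z=1$, stop at $T=w$.
\item On $[w,a)$, take $d(t)=\lambda(\ln z)e^{-(t-w)/w}$ and $r=wd$. Stop at $T=a$.
\end{enumerate}
The loss is $\mu+w\lambda e^{1-y}\ln z=D$. The remaining case $\nu=\delta=1$ follows by letting
$\nu\to1$, since $D\ge\mu$. Lemma~\ref{lem:real} completes the proof.
\end{proof}

\section{Greedy facts and a warm-up lower bound}\label{sec:facts}

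From now on the hypotheses of Theorem~\ref{thm:main}(a) hold. Write $\OPT=\{o_1,\dots,o_N\}$,
with costs $\delta\ge c_1\ge\dots\ge c_N$, and let $v_i=f(o_i\mid\{o_1,\dots,o_{i-1}\})$. Then
$0\le v_i\le\nu$ and $\sum v_i=1$.

Let $S_0,\dots,S_\ell$ be the successive greedy sets. Let $d_j$ be the density of the item
added to $S_j$, and put $d_\ell=0$. The $d_j$ are non-increasing, because densities only fall
and the set of fitting items only shrinks. Put $d(t)=d_j$ for $c(S_j)\le t<c(S_{j+1})$, and
$d(t)=0$ for $t\ge c(S_\ell)$. Then $g(t)=\int_0^td$ satisfies $g(c(S_j))=f(S_j)$ and
$g(1)=1-L$. Finally, put
\[
 \lambda_i=d(1-c_i),\qquad\text{so that }\lambda_1\ge\dots\ge\lambda_N .
\]

\begin{lemma}[Residuals]\label{lem:res}
For $0\le j\le\ell$ we have $1-f(S_j)\le\sum_i\min\{v_i,\ c_i\max\{d_j,\lambda_i\}\}$. In
particular, $L\le\sum_i\min\{v_i,c_i\lambda_i\}$.
\end{lemma}
\begin{proof}
Adding $o_1,\dots,o_N$ to $S_j$ in order gives $1-f(S_j)\le\sum_i\min\{v_i,f(o_i\mid S_j)\}$.
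Items of $S_j$ contribute $0$. If $o_i\notin S_j$ fits, then $j<\ell$ and
$f(o_i\mid S_j)\le c_id_j$. If it does not fit, choose $m<j$ with
$c(S_m)\le1-c_i<c(S_{m+1})$. The item fitted at $S_m$, so
$f(o_i\mid S_j)\le f(o_i\mid S_m)\le c_id_m=c_i\lambda_i$.
\end{proof}

Fix a level $\lambda>0$. For $v,c\ge0$ define
\[
 \varphi(v,c)=\int_\lambda^\infty\min\{v,cx\}\,\frac{\lambda\,dx}{x^2}
 =\begin{cases}v&\text{if }v\le c\lambda,\\
 c\lambda\bigl(1+\ln\frac v{c\lambda}\bigr)&\text{if }v>c\lambda,\end{cases}
 \qquad\Phi=\sum_i\varphi(v_i,c_i),
\]
where $\varphi(v,0)=0$. The integral shows that $\varphi$ is concave, homogeneous and
non-decreasing in both variables. Hence it is superadditive. The explicit form gives
\begin{equation}\label{eq:tan}
 \varphi(v,c)\le qv-c\lambda\ln q\qquad(0<q\le1).
\end{equation}
Now fix $s\in(0,1]$. The function $\psi_s(p)=\varphi(p,s)+\varphi(1-p,1-s)$ is concave on
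$[0,1]$, and by superadditivity it is largest at $p=s$. So it is non-decreasing on $[0,s]$.
Moreover,
\begin{equation}\label{eq:psi}
 \psi_s(p)=\lambda\bigl(1-\ln\lambda-\KL(s\|p)\bigr)\qquad\text{if }\lambda s\le p\le s .
\end{equation}

\begin{lemma}[Integration over levels]\label{lem:int}
Suppose that $\min\{v_i,c_i\lambda_i\}\le c_i\lambda$ for all $i$. Then
$\int_0^1(d-\lambda)_+\ge1-\Phi$, or equivalently
\[
 L\le\Phi-\int_0^1\min\{d,\lambda\}.
\]
The inequality is strict if $\lambda<1$.
\end{lemma}
\begin{proof}
For $x\ge\lambda$ let $G(x)$ be the integral of $d$ over the set $\{t:d(t)>x\}$. Then
$G(x)=f(S_j)$, where $j$ is the first index with $d_j\le x$. By Lemma~\ref{lem:res} and the
hypothesis,
\[
 G(x)\ge1-\sum_i\min\{v_i,c_ix\}.
\]
Integrate against the probability measure $\lambda x^{-2}dx$ on $[\lambda,\infty)$. The right
side gives $1-\Phi$. The left side gives $\int_0^1(d-\lambda)_+$, because
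$u\int_\lambda^u\lambda x^{-2}dx=u-\lambda$ for $u\ge\lambda$.

If $\lambda<1$, the right side $\sum_i(v_i-c_ix)_+$ is strictly decreasing on $[\lambda,1)$,
whereas $G$ is a step function. So the two sides differ on a set of positive measure.
\end{proof}

As a warm-up we recover the standard bound for small items.

\begin{proposition}[Warm-up]\label{prop:warm}
$L\le e^{c_1-1}$.
\end{proposition}
\begin{proof}
Take $\lambda=\lambda_1$. If it is $0$, then $L\le0$ by Lemma~\ref{lem:res}. Otherwise
Lemma~\ref{lem:int} gives $L\le\varphi(1,1)-\lambda(1-c_1)$. For $\lambda\le1$ this equals
$\lambda(c_1-\ln\lambda)\le e^{c_1-1}$. For $\lambda\ge1$ it is at most $c_1\le e^{c_1-1}$.
\end{proof}

This argument ignores the value bound, the end of the run, and the last inequality of
Lemma~\ref{lem:res}. The next section uses all three.

\section{The exact lower bound}\label{sec:lb}

Theorem~\ref{thm:main}(a) is the union of Propositions~\ref{prop:small} and~\ref{prop:large}.
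We may assume $L>0$.

\subsection{The range $\mu\le\frac12$: a polygon}

\begin{proposition}\label{prop:small}
If $\mu\le\frac12$, then $L<E(\nu,\delta)$.
\end{proposition}

\paragraph{Road map.} Step 1 bounds $L$ in terms of one point of a polygon. Step 2 moves this
point to an edge. Step 3 compares the edge with an equal-items configuration, which succeeds
unless the edge is steep. Steps 4--6 show that steep edges have slack.

\begin{proof}
\emph{Step 1: two inequalities.} Put
\[
 \lambda=\max_i\min\{\nu/c_i,\lambda_i\},\qquad b_i=\min\{c_i,\nu/\lambda\},\qquad
 s_j=b_1+\dots+b_j,\qquad\theta_i=\min\{1,\lambda_i/\lambda\}.
\]
Here $\lambda>0$ because $L>0$, and Lemma~\ref{lem:int} applies at this level. The sequences
$b_i$ and $\theta_i$ are non-increasing. Replacing $c_i$ by $b_i$ does not change $\Phi$: if
$b_i<c_i$, then $v_i\le\lambda b_i$ and both terms equal $v_i$.

Let $h$ attain the maximum that defines $\lambda$. Then $\theta_i=1$ for $i\le h$, and $b_i=c_i$
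for $i\ge h$. With $\theta_{N+1}=0$, the numbers $\pi_j=\theta_j-\theta_{j+1}$ form a
probability vector supported on $j\ge h$. Let
\[
 (\bar s,\bar b)=\sum_j\pi_jP_j,\qquad\text{where }P_j=(s_j,b_j).
\]
The definition of $\lambda$ gives
$\min\{v_i,c_i\lambda_i\}\le\min\{\nu,c_i\lambda,c_i\lambda_i\}$. This is at most
$\lambda b_i\theta_i$, both for $i\le h$ and for $i>h$. Also $\sum b_i\theta_i=\bar s$.

Next, for $\lambda\theta_{j+1}<x\le\lambda\theta_j$ we have $d\ge x$ on $[0,1-c_j]$.
Integrating over $x$ gives $\int_0^1\min\{d,\lambda\}\ge\lambda(1-\bar b)$. So
Lemmas~\ref{lem:res} and~\ref{lem:int} yield
\begin{equation}\label{eq:two}
 L\le\lambda\bar s,\qquad L\le\Phi-\lambda(1-\bar b).
\end{equation}
If $\lambda\ge1$, then $\Phi\le1$ gives $L\le\bar b\le b_1\le\mu<E$. So assume $\lambda<1$. The
second inequality in~\eqref{eq:two} is then strict.

Define $\Delta$ by $\Phi=\lambda(1-\ln\lambda-\Delta)$. For any $k\le N$, superadditivity and
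monotonicity give
\begin{equation}\label{eq:chain}
 \Phi\le\psi_{s_k}(v_1+\dots+v_k)\le\psi_{s_k}(\min\{s_k,k\nu\}).
\end{equation}
Since $\lambda s_k\le\min\{s_k,k\nu\}$, formula~\eqref{eq:psi} shows that
\begin{equation}\label{eq:Delta}
 \Delta\ge H(s_k,k\nu)\qquad\text{for every }k\le N .
\end{equation}

\emph{Step 2: an edge.} If $\bar s=s_1$, then $L\le\lambda b_1\le\mu<E$. Otherwise, increase
$\bar b$ until $(\bar s,\bar b)$ reaches the upper boundary of the convex hull of the $P_j$.
This preserves~\eqref{eq:two}, and the point now lies on a segment $[P_i,P_j]$ with $i<j$.

Add the inequalities~\eqref{eq:two} with weights $1-\bar s$ and $\bar s$. With
$X=\bar b-\bar s-\Delta$ we obtain $L<\bar s\lambda(1+X-\ln\lambda)\le\bar se^X$. That is,
\begin{equation}\label{eq:F}
 \ln L<F-\Delta,\qquad\text{where }F=\ln\bar s-\bar s+\bar b .
\end{equation}
Note that $s_k\le\min\{1,k\delta\}$. By~\eqref{eq:Delta} and~\eqref{eq:F}, we are done if
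\begin{enumerate}
\item[(I)] $F\le A_k(s_k)$ for some $k\ge2$; or
\item[(II)] $1+F$ is at most one of the thresholds of Lemma~\ref{lem:slack} for the pair
$(i,s_i)$.
\end{enumerate}
For the rest of the proof write
\[
 s=s_i,\quad s'=s_j,\quad w=1-s,\quad a=\frac si,\quad n=j-i,\quad
 \alpha=\frac{b_i-b_j}{s'-s}\ge0,\quad\sigma=\frac1{1+\alpha}.
\]
Along the line through $P_i$ and $P_j$, the quantity $F$ is a concave function of $\bar s$ with
its maximum at $\bar s=\sigma$. At a point $P_k$ it equals $\ln s_k-s_k+b_k\le A_k(s_k)$. So (I)
holds if $\sigma\ge s'$, and also if $\sigma\le s$ and $i\ge2$. If $\sigma\le s\le\frac12$ and
$i=1$, then $1+F\le1+\ln s\le0.635s$, and (II) holds. The case $\sigma\le s$ with $i=1$ and
$s>\frac12$ is left to Step~6.

\emph{Step 3: equalising the costs.} Let $s<\sigma<s'$. Then $\alpha s<w$. Evaluating at
$\bar s=\sigma$ gives $1+F\le Y$, where
\[
 Y=b_i+\alpha s-\ln(1+\alpha)=b_j+\alpha s'-\ln(1+\alpha)
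  =1+\ln s'-s'+b_j+\omega(s'/\sigma-1).
\]
Since $s'\ge ib_i+nb_j$, we have $s'/j-b_j\ge\frac ij\alpha(s'-s)$. On the other hand,
\[
 \frac{\omega(s'/\sigma-1)}{s'-s}
 \le\frac1\sigma\cdot\frac{s'-\sigma}{s'+\sigma}\cdot\frac{s'-\sigma}{s'-s}
 \le\frac{\alpha^2}{(2+\alpha)w}.
\]
The last step replaces $s'$ by $1$, which is allowed because both fractions increase with $s'$.
Hence $Y\le1+A_j(s')$, and (I) holds, whenever $\alpha j\le i(2+\alpha)w$. We may therefore
assume the opposite, which rearranges to
\begin{equation}\label{eq:steep}
 \alpha(n+is)>2iw .
\end{equation}
Together with $\alpha s<w$, this gives $\alpha n>iw$ and $n>is$. Since $b_j\le w/n$ and
$b_i\le a$, the first two expressions for $Y$ yield
\begin{align}
 Y&\le w/n+\omega(\alpha)\le\alpha/i+\omega(\alpha),\label{eq:Yb}\\
 Y&\le a+xs-\ln(1+x)\qquad\text{for every }x\in[0,\alpha].\label{eq:Ya}
\end{align}
In~\eqref{eq:Ya} we used that $xs-\ln(1+x)$ decreases on $[0,w/s]$.

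\emph{Step 4: steep edges with $i\ge2$.} Put $Q=iw$ and $x=\min\{\alpha,s/(1+Q)\}$. Then
\[
 Y\le x/i+\omega(x).
\]
For $x=\alpha$ this is~\eqref{eq:Yb}. Otherwise it is~\eqref{eq:Ya}, because then $a=x/i+xw$.
We verify (II) in three cases.

If $s\le\frac12$, then $Q\ge1$ and $is\le Q$. Using $\omega(x)\le x^2/2$,
\[
 \frac Ya\le\frac1{1+Q}+\frac Q{2(1+Q)^2}\le\frac58,\qquad\text{so }Y\le T_1 .
\]

If $s>\frac12$ and $i\ge3$, then $1/i<2a$, so
$T_2\ge(\frac89-\frac{16}{81i})a\ge\frac{200}{243}a>0.823a$. From $x<w/s$ we get $x<w(1+x)$.
Combined with $\omega(x)\le x^2/(2+x)$, this gives
\[
 \frac Ya\le\frac xs\Bigl(1+Q\,\frac{1+x}{2+x}\Bigr).
\]
For $Q\ge\frac56$, use $x/s\le1/(1+Q)$ and $x\le\frac6{11}$. The bound is then at most
$1-\frac Q{(1+Q)(2+x)}\le\frac{23}{28}<0.822$. For $Q\le\frac56$, we have $w\le\frac5{18}$,
$x\le\frac5{13}$ and $x/s\le\frac{90}{169}$. The bound is then at most
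$\frac{90}{169}\cdot\frac{46}{31}<0.8$. So $Y\le T_2$.

If $s>\frac12$ and $i=2$, then $T_2=\frac49s-\frac2{81}$. This exceeds $0.197$ at $s=\frac12$
and $0.271$ at $s=\frac23$. For $s\le\frac23$ we have $x\le s/(3-2s)\le\frac35s$, so
$Y\le\frac3{10}s+\omega(\frac35s)$. This convex function is below $0.188$ at $s=\frac12$ and
below $0.264$ at $s=\frac23$, so $Y\le T_2$. For $s\ge\frac23$ we have $n\ge2$ and
$\alpha<\frac12$. Then~\eqref{eq:Yb} gives $Y\le\frac16+\omega(\frac12)<0.262<T_2$.

\emph{Step 5: steep edges with $i=1$ and $s\le\frac12$.} For every edge with $i=1$, steep or
not, the relations $b_1=s$ and $b_j\le(s'-s)/n$ give
\begin{equation}\label{eq:alpha}
 \alpha\ge\frac sw-\frac1n .
\end{equation}
Also $\alpha>2w/(n+s)$ by~\eqref{eq:steep}. These two inequalities imply three lower bounds.
\begin{itemize}
\item $\alpha\ge\frac23s$. Otherwise $n>3w/s-s\ge w(2+w)/s$, where we used $s\le w$. Then
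\eqref{eq:alpha} gives $\alpha\ge\frac{s(1+w)}{w(2+w)}\ge\frac23s$, a contradiction.
\item $\alpha\ge\frac56s$ if $0.4\le s\le0.48$. For $n\le2$ we have $\alpha>\frac25$. For
$n\ge3$ we have $\alpha\ge\frac53s-\frac13\ge\frac56s$.
\item $\alpha\ge4s-\frac32$ if $0.48\le s\le0.5$. For $n=1$ we have $\alpha>\frac23$. For
$n\ge2$, use~\eqref{eq:alpha} and $s/w\ge4s-1$.
\end{itemize}
Insert these lower bounds as $x$ in~\eqref{eq:Ya}. On each interval below, $s+xs-\ln(1+x)$ is
convex in $s$ and the threshold is linear. So comparing the endpoints proves (II).
\begin{center}\small
\begin{tabular}{@{}lllll@{}}
\toprule
range of $s$ & $x$ & bound at the endpoints (rounded up) & threshold & its endpoint values\\
\midrule
$[0,0.3]$ & $\frac23s$ & $0$,\ $0.1777$ & $T_1$ & $0$,\ $0.1905$\\[2pt]
$[0.3,0.4]$ & $\frac23s$ & $0.1777$,\ $0.2703$ & $T_3$ & $0.1954$,\ $0.2742$\\[2pt]
$[0.4,0.48]$ & $\frac56s$ & $0.2457$,\ $0.3356$ & $T_3$ & $0.2742$,\ $0.33724$\\[2pt]
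$[0.48,0.5]$ & $4s-\frac32$ & $0.3310$,\ $0.3446$ & $T_3$ & $0.33724$,\ $0.353$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Step 6: $i=1$ and $s>\frac12$.} Now $\delta>\frac12$, so $\nu=\mu\le\frac12$. By Steps 2
and 3, either $\sigma\le s$ or~\eqref{eq:steep} holds. Put $r=w/s<1$. We claim that
\[
 \sigma\le\min\{r,\tfrac23\}.
\]
The bound $\sigma\le r$ follows from~\eqref{eq:alpha}, and it proves the claim when
$s\ge\frac35$. Let $s<\frac35$. If $\sigma\le s$, the claim is clear. Otherwise
$\alpha>\frac12$, by~\eqref{eq:alpha} if $n\ge2$ and by~\eqref{eq:steep} if $n=1$. This proves
the claim.

On the edge we have $(1-\sigma)\bar s+\sigma\bar b=s$. Adding the inequalities~\eqref{eq:two}
with weights $1-\sigma$ and $\sigma$ gives $L<\lambda s+\sigma(\Phi-\lambda)$. For
$q\in\{1/e,1/2\}$, inequality~\eqref{eq:tan} gives
\[
 \Phi\le v_1+\varphi(1-v_1,w)\le\nu+q(1-\nu)-w\lambda\ln q .
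\]
Therefore
\[
 L<\sigma\bigl(\nu+q(1-\nu)\bigr)+\lambda s\bigl[1-\sigma-\sigma r(1+\ln q)\bigr].
\]
The square bracket is positive, since $\sigma\le\frac23$ and $1+\ln q<0.31$. Also
$\lambda s=\lambda b_1\le\nu$. Hence
\[
 L<\nu+\sigma\bigl[q(1-\nu)-\nu r(1+\ln q)\bigr].
\]

If $\nu\le\frac13$, take $q=1/e$. Then $L<\nu+\frac2{3e}(1-\nu)\le e^{-1+11\nu/12}\le E$, by
Lemma~\ref{lem:base}(i). For the middle inequality, the two sides are $0.4968\ldots$ and
$0.4993\ldots$ at $\nu=\frac13$, and the left side has the larger slope on $[0,\frac13]$.

If $\nu\ge\frac13$, take $q=\frac12$. The last bracket is positive, so with
$u=\min\{r,\frac23\}$ we get $L<\nu+u[\frac12(1-\nu)-\nu u(1-\ln2)]$. This expression increases
with $u$ on $[0,\frac23]$. By Lemma~\ref{lem:base}(ii),
\begin{equation}\label{eq:line}
 L<\tfrac13+\bigl(\tfrac23-\tfrac49(1-\ln2)\bigr)\nu\le\tfrac13+0.531\nu\le E .
\end{equation}
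This completes the proof.
\end{proof}

\subsection{The range $\mu>\frac12$: a dominant item}

\begin{proposition}\label{prop:large}
If $\mu>\frac12$, then $L\le\max\{e^{-1/2},D(\nu,\delta)\}$.
\end{proposition}
\begin{proof}
Put $a=c_1$. By Proposition~\ref{prop:warm} we may assume $a>\frac12$. If $a=1$, then
$\OPT=\{o_1\}$, so $\nu=\delta=1$ and $D=1$. Assume therefore $a<1$, and put
\[
 w=1-a,\qquad y=a/w,\qquad\kappa=e^{1-y},\qquad\lambda=\lambda_1>0,\qquad
 \rho=\min\{v_1,a\lambda\}.
\]

\emph{Step 1: a bound in two variables.} For $w\le t<a$ we have $d(t)\le\lambda_1$, and
$d(t)\ge\lambda_i$ for all $i\ge2$. Lemma~\ref{lem:res} then gives $1-g(t)\le\rho+wd(t)$. So
$(1-g(t)-\rho)e^{t/w}$ is non-increasing on $[w,a]$, and
\[
 L\le1-g(a)\le(1-\kappa)\rho+\kappa(1-g(w)).
\]
Since $d\ge\lambda$ on $[0,w]$ and $d\le\lambda$ afterwards, Lemma~\ref{lem:int} gives
$g(w)\ge w\lambda+1-\Phi$. Hence
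\begin{equation}\label{eq:B}
 L\le U(v_1,\lambda),\qquad\text{where }
 U(v,\lambda)=(1-\kappa)\min\{v,a\lambda\}+\kappa\bigl(\psi_a(v)-w\lambda\bigr).
\end{equation}
Here $\psi_a$ is taken at level $\lambda$.

\emph{Step 2: ignoring the value bound.} If $\lambda\ge1$, then $L\le1-g(w)\le a$. If
$\lambda\le1$, then $\psi_a\le\lambda(1-\ln\lambda)$, so $L\le\lambda(a-\kappa\ln\lambda)$.

Suppose that $\kappa>a$. Then $y<1.52$, because $e^{-0.52}<0.6<1.52/2.52$. In particular
$a<0.604<e^{-1/2}$. The maximum of $\lambda(a-\kappa\ln\lambda)$ over $\lambda>0$ is
$\kappa e^{a/\kappa-1}$. This is at most $e^{-1/2}$ exactly when
\[
 ye^{y-1}-(y-\tfrac12)(y+1)\le0 .
\]
The left side is convex for $y\ge1$, vanishes at $y=1$, and is below $2.557-2.570$ at $y=1.52$.
So $L\le e^{-1/2}$ whenever $\kappa>a$.

Assume now that $\kappa\le a$. Then $\lambda(a-\kappa\ln\lambda)$ increases on $(0,1]$, so
$L\le a$. If $a\le\nu$, this gives $L\le\mu\le D$.

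\emph{Step 3: the case $\kappa\le a$ and $\nu<a$.} Here $\mu=\nu$. Since $U$ is non-decreasing
in $v$ on $[0,a]$, we have $L\le U(\nu,\lambda)$. For $\lambda\le\nu/a$,
formula~\eqref{eq:psi} gives $U(\nu,\lambda)=\lambda(a-\kappa\KL(a\|\nu)-\kappa\ln\lambda)$.
Its derivative in $\lambda$ is at least
\[
 a-\kappa-\kappa\bigl(\KL(a\|\nu)+\ln\tfrac\nu a\bigr)=a-\kappa+\kappa w\ln(y/y_0)>0 .
\]
So it suffices to bound $U(\nu,\lambda)$ for $\lambda\ge\nu/a$. Put
$z=(1-\nu)/(w\lambda)\le y/y_0$. If $z\le1$, then $U\le\nu\le D$. Otherwise $y'=zy_0$ lies in
$(y_0,y]$, so $\kappa\le e^{1-y'}$, and
\[
 U=\nu+\kappa(1-\nu)\frac{\ln z}z
 \le\nu\Bigl(1+\frac{e^{1-y'}}{y'}\ln\frac{y'}{y_0}\Bigr)\le D .\qedhere
\]
\end{proof}

\section{Consequences for \GS}\label{sec:gs}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
It suffices to show that $\beta=\beta(\delta)$ satisfies
\begin{equation}\label{eq:fix}
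 \beta=1-\Lambda(\beta,\delta)\qquad\text{and}\qquad\min\{\beta,\delta\}\le\tfrac12 .
\end{equation}
Indeed, either some item is worth more than $\beta$, or Theorem~\ref{thm:main}(a) with
$\nu=\beta$ shows that the greedy set is. Conversely, on the instances of part~(b), both
candidates are worth at most $(\beta+\eps)f(\OPT)$.

\emph{The case $\delta\le\delta_0$.} For $\nu\ge\delta$ the term $H$ vanishes
in~\eqref{eq:E}, so the best $s$ for a given $k$ is $\min\{1,k\delta\}$. The resulting value
increases with $k$ while $k\delta\le1$, and decreases once $k\delta\ge1$. Hence
\begin{equation}\label{eq:cost}
 \Lambda(\nu,\delta)=\max\{k\delta e^{-(k-1)\delta},\,e^{-k/(k+1)}\},\qquad
 k=\lfloor1/\delta\rfloor,\qquad\text{for }\delta\le\min\{\nu,\tfrac12\}.
\end{equation}
This quantity is non-decreasing in $\delta$, and it equals $1-\delta_0$ at $\delta_0$. So
$\beta(\delta)\ge\delta_0\ge\delta$, and~\eqref{eq:fix} follows.

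\emph{The case $\delta\ge\delta_0$.} The terms of~\eqref{eq:E} with $k\ge3$ are at most
$e^{-2/3}<1-\delta_0$. For $k=2$ put $J(s,\nu)=A_2(s)-H(s,2\nu)$. Then
\[
 \frac{\partial J}{\partial s}=\frac1s-\frac12-
 \Bigl(\ln\frac{s(1-2\nu)}{2\nu(1-s)}\Bigr)_+ .
\]
At $(s,\nu)=(1/\xst,\bst)$ the argument of the logarithm is
$(2e^{\xst-3/2}-1)/(2\xst-2)$. By the equation defining $\xst$, it equals $e^{\xst-1/2}$. So
the derivative vanishes there, and substitution gives $e^J=2\bst e^{\xst-3/2}=1-\bst$. By
concavity, $\Lambda(\bst,\delta)=1-\bst$ for all $\delta\ge\astar$.

Finally let $\delta_0\le\delta\le\astar$ and $\bst\le\nu\le\delta_0$. The derivative above is
non-decreasing in $\nu$, so $J$ increases in $s$ up to $2\astar$, and $s=2\delta$ is best. The
continuous non-decreasing function $\nu\mapsto e^{J(2\delta,\nu)}$ is at most $1-\bst$ at
$\nu=\bst$. It is at least $e^{J(2\delta_0,\delta_0)}=1-\delta_0$ at $\nu=\delta_0$. So it
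meets $1-\nu$ at a unique point $\beta\in[\bst,\delta_0]$, which satisfies~\eqref{eq:fix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Apply the proof of Proposition~\ref{prop:small} to each instance. Take $\delta=1$, and let $\nu$
be the larger of $\bst$ and the best item value. Then $\nu\to\bst$ and
$\liminf L\ge1-\bst>0.57$.

That proof ends with $L\le\mu$, with (I), with (II), or with~\eqref{eq:line}. For $\nu<0.43$,
each ending gives $L<0.562$, except (I) with $k=2$. So eventually
\[
 \ln L<A_2(s_2)-\Delta\le A_2(s_2)-H(s_2,2\nu)\le\ln E(\nu,1)\longrightarrow\ln(1-\bst).
\]
All these inequalities become tight in the limit. Strict concavity gives $s_2\to2\astar$, and
also $\Delta-H(s_2,2\nu)\to0$.

Pass to any subsequence on which $b_1,b_2,v_1,v_2,\lambda$ converge, and use the same letters
for the limits. We have $0.57\le\lambda\le1$ by~\eqref{eq:two}. The chain~\eqref{eq:chain} for
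$k=2$ becomes tight, so with $s=2\astar$,
\[
 \varphi(v_1,b_1)+\varphi(v_2,b_2)+\varphi(1-v_1-v_2,1-s)=\psi_s(v_1+v_2)=\psi_s(2\bst).
\]
For $0<p<s$ we have $\psi_s'(p)=\min\{1,s\lambda/p\}-(1-s)\lambda/(1-p)>0$. As
$v_1,v_2\le\bst$, this forces $v_1=v_2=\bst$. The function $\varphi(\bst,\cdot)$ is strictly
concave on $[0,\bst/\lambda]$, and this interval contains $b_1$ and $b_2$. Hence
$b_1=b_2=\astar$.

It remains to replace $b_i$ by $c_i$. If $b_1<c_1$ infinitely often, then
$\lambda=\bst/\astar>0.93$. In that case~\eqref{eq:two} gives
\[
 \limsup L\le\lambda(\astar-\ln\lambda)\le\bst+1-\lambda<0.5,
\]
a contradiction. So eventually $b_1=c_1$, and hence $b_2=c_2$. Finally
$v_i\le f(\{o_i\})\le\nu$, so the two item values tend to $\bst$.
\end{proof}

\section{Discussion and limitations}\label{sec:disc}

\subsection{What this means in practice}

\begin{itemize}
\item \emph{Bounded values.} With no cost bound, Theorem~\ref{thm:main} gives the following
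rounded ratios for greedy alone.
\begin{center}\small
\begin{tabular}{@{}lccccccc@{}}
\toprule
$\nu$ & $0.1$ & $0.25$ & $0.3$ & $0.4$ & $\bst$ & $0.5$ & $0.6$\\
$1-\Lambda(\nu,1)$ & $0.593$ & $0.528$ & $0.502$ & $0.446$ & $0.429$ & $0.393$ & $0.368$\\
\bottomrule
\end{tabular}
\end{center}
\item \emph{Bounded costs.} With no value bound, the ratio of greedy is $1$ minus the
quantity~\eqref{eq:cost} for $\delta\le\frac12$, and $\min\{1-e^{-1/2},1-\delta\}$ for
$\delta>\frac12$. For example, at $\delta=0.4$ it is about $0.464$, where the standard bound
gives about $0.451$.
\item \emph{When the singleton matters.} For $\delta\le\delta_0$, greedy alone and \GS{} have
the same worst-case ratio. The ratio of \GS{} reaches $\bst$ only at $\delta=\astar$.
\end{itemize}

\subsection{Related work and history}

Wolsey~\cite{Wolsey} proved a ratio of about $0.357$ for a version of \GS, and Khuller, Moss
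and Naor~\cite{KMN} studied the algorithm for coverage functions. Tang et al.~\cite{Tang}
raised the guarantee to $0.405$. Feldman, Nutov and Shoham~\cite{FNS} reached $0.427$ with
computer assistance, and Kulik, Schwartz and Shachnai~\cite{KSS} gave the upper bound
$0.42945$. Baliga, Xie and Byju~\cite{BXB} closed the gap. For items of bounded value, a lemma
of~\cite{FNS} gives greedy the guarantee $(1-1/e)(1-\nu)$.

Several ingredients of our proof come from these papers. The piecewise linear value curve $g$
is used in~\cite{FNS,KSS}. Bounding a missed item by the greedy density at the moment it stops
fitting, as in Lemma~\ref{lem:res}, is an idea of~\cite{BXB}. The first inequality in the proof
of that lemma also appears as Lemma~5 of Jiang et al.~\cite{Jiang}. Lemma~\ref{lem:int} is
related to the piecewise exponential bounding function of~\cite{KSS}, which is combined there
with the log-sum inequality. That function is valid only while every item under comparison
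still fits, whereas Lemma~\ref{lem:int} accounts for the entire run. The schedules with $k=2$
are those of~\cite{KSS,BXB}, and the middle formula of Theorem~\ref{thm:gs} is the value of
that family at item cost $\delta$, as computed in~\cite{BXB}.

Other algorithms have better guarantees. Augmenting each greedy prefix by one item gives
$\frac12$~\cite{YZA}. Partial enumeration gives $1-1/e$~\cite{Svir,FNS,KSS}, and this ratio has
recently been obtained with $O(n^2)$ value queries on $n$ items~\cite{Jiang}. Those results do
not determine the ratio of greedy itself under bounds on the items.

\subsection{Limitations}

\begin{itemize}
\item \emph{Convention.} All results concern the greedy that skips items that do not fit and
maximizes density exactly.
\item \emph{Stability.} Theorem~\ref{thm:stab} gives no rate. It describes two optimal items
and says nothing about the rest of the instance.
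\item \emph{Scope.} We do not treat other parameters, such as curvature, or the exact ratios of
algorithms that use partial enumeration.
\end{itemize}

\end{document}
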